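# Restoring General Relativity with several massive gravitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the analytic treatment of the Vainshtein mechanism from bi-gravity to ghost-free theories with any number $N$ of massive gravitons. For weak static spherical sources, well inside the Compton wavelengths, the field equations reduce to $N$ algebraic equations. When all additional metrics couple directly to the physical one, we determine exactly which bimetric potentials restore General Relativity for every $N$, all Planck masses and all interaction strengths. We also show that every tree of interactions screens on an open set of couplings. A long uniform chain does not screen at fixed couplings: the coupling $\beta$ of its first link must grow as $N^2$, and we find the sharp constant. The determinant interaction with couplings of one sign never screens.

## I. Introduction

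A Fierz–Pauli graviton [1] mediates a scalar force that survives the massless limit [2]. Vainshtein argued that nonlinearities suppress this force near a source, so that General Relativity (GR) is recovered [3]. His proposal can be tested in theories without the Boulware–Deser ghost: dRGT massive gravity [4], bi-gravity [5] and multi-gravity. The known ghost-free multi-gravity potentials are built from bimetric interactions arranged in a tree [6] and from the determinant interaction of Hassan and Schmidt-May [7].

The case of one massive graviton has been studied in detail. The weak-field solutions of the dRGT model were classified in [8]. Babichev and Crisostomi [9], using the approximation scheme of [10], reduced the bi-gravity problem to a seventh-order equation. They exhibited a branch joining GR to the Yukawa solution and left its parameter range open. Enander and Mörtsell [11] and Högås and Mörtsell [12] later gave conditions on the two couplings $\alpha,\beta$ of the potential, which include $\beta>1$ and $\alpha>-\sqrt\beta$. Relativistic stars were constructed numerically in [13].

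For more metrics, earlier work covers mass spectra [14], decoupling limits and strong-coupling scales [15], black holes [16] and cosmology [17]. In dimensional deconstruction, the low strong-coupling scale has been interpreted as the onset of Vainshtein screening [18]. To our knowledge, it has not been shown that a screened solution connected to flat infinity exists in these theories. This does not follow from bi-gravity. Links that share a metric act as sources for one another, and the solution of the coupled system can end at a finite radius.

In this paper we decide the question for the basic interaction graphs and for the determinant potential. We work in the weak-field scheme of [9,10] with diagonal metrics. Within that scheme all the results are proved analytically.

Section II derives the master equations. Section III classifies the potentials that screen on every star graph. Section IV treats arbitrary trees and long chains, and Sec. V the determinant interaction. We conclude in Sec. VI. Two proofs are given in the appendices.

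## II. Multi-gravity model

### A. Action and equations of motion

Consider metrics $g_0,\dots,g_N$ on the vertices of a tree, with matter coupled to $g_0$. We orient each link $e=(I\to J)$ away from vertex $0$. The action is

$$
S=M_P^2\int d^4x\Big[\sum_I\frac{\kappa_I}{2}\sqrt{-g_I}\,R_I+\sum_e m_e^2\sqrt{-g_I}\;\mathcal U_e\Big]+S_m[g_0],\tag{1}
$$

where $\kappa_0=1$, $\kappa_I>0$, $m_e^2>0$ and

$$
\mathcal U_e=e_2(\mathcal K)+(\alpha_e-1)\,e_3(\mathcal K)+(\beta_e-\alpha_e+1)\,e_4(\mathcal K),\qquad \mathcal K=1-\sqrt{g_I^{-1}g_J}.
$$

The $e_n$ are the elementary symmetric polynomials, and $\alpha,\beta$ are normalized as in [9]. We write $K=\sum_I\kappa_I$, and $K_e$ for the sum of the $\kappa_I$ over the subtree beyond $e$.

We take the ansatz

$$
ds_I^2=-e^{\nu_I}dt^2+e^{\lambda_I}r_I'^{\,2}dr^2+r_I^2d\Omega^2,\qquad r_0=r .\tag{2}
$$

Each potential considered here is a symmetric form, linear in each of the four legs of the vielbeins. It is therefore fixed by its value when each vielbein is $r_I$ times the unit matrix. Call this value $-12M_P^2\,U(r_0,\dots,r_N)$. For (1),

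$$
U=-\sum_e\frac{m_e^2}{12}\Big[6r_I^2d^2+4(\alpha_e-1)r_Id^3+(\beta_e-\alpha_e+1)d^4\Big],\qquad d=r_I-r_J .\tag{3}
$$

Subscripts on $U$ denote derivatives with respect to the $r_I$. The gravitational Lagrangian on (2) is

$$
L=\sum_I\kappa_Ie^{\nu_I/2}\Big(2r_I'\cosh\frac{\lambda_I}2+r_I\nu_I'e^{-\lambda_I/2}\Big)-\sum_{I,J}U_{IJ}\,e^{(\nu_I+\lambda_J)/2}\,r_J' .\tag{4}
$$

The source is nonrelativistic, with density $\rho\ge0$ and non-increasing mean density. Define

$$
M(r)=M_P^{-2}\int_0^r\rho\,r^2dr,\qquad s=M/r^3 .
$$

Then $-3\le rs'/s\le0$. Outside the source, $M$ equals the Schwarzschild radius $r_S$.

### B. Static spherically symmetric solutions

For each link put $x_e=1-r_J/r_I$. For $N=1$ this is $-\mu$ in the notation of [9].

#### 1. Linear regime

Far from the source the fields separate into one massless and $N$ Fierz–Pauli modes [14]. The masses $\bar m_a>0$ and the mode vectors solve

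$$
\sum_{J\sim I}m_{IJ}^2(\psi_{aI}-\psi_{aJ})=\bar m_a^2\kappa_I\psi_{aI},\qquad \sum_I\kappa_I\psi_{aI}^2=1,
$$

where the first sum runs over the neighbours of $I$. Superposing the single-graviton solutions of [9] gives

$$
\begin{aligned}
\nu_I&=-\frac{r_S}{r}\Big[\frac1K+\frac43\sum_a\psi_{a0}\psi_{aI}e^{-\bar m_ar}\Big],\\
\lambda_I&=\frac{r_S}{r}\Big[\frac1K+\frac23\sum_a\psi_{a0}\psi_{aI}(1+\bar m_ar)e^{-\bar m_ar}\Big],\\
x_e&=\frac{r_S}{3r^3}\sum_a\psi_{a0}(\psi_{aI}-\psi_{aJ})\frac{1+\bar m_ar+\bar m_a^2r^2}{\bar m_a^2}\,e^{-\bar m_ar}.
\end{aligned}\tag{5}
$$

Sum the eigenvalue equation over the subtree beyond $e$ and use completeness of the modes. For $\bar m_ar\ll1$ this gives

$$
x_e=\frac{K_e}{3Km_e^2}\,s .\tag{6}
$$

Thus the linear approximation fails near $r_V=(r_S/m^2)^{1/3}$, where $m$ is a typical graviton mass.

#### 2. Inside the Compton wavelength

For $\bar m_ar\ll1$ we count $\nu_I$, $\lambda_I$, $U/r^2$ and $M/r$ as first-order quantities and keep all orders in $r_I/r$. Introduce the operator $D=\sum_I\partial/\partial r_I$, acting at fixed $M$. Up to total derivatives, the second-order Lagrangian, including the source, is

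$$
2L=\sum_I\Big[\tfrac12\kappa_Ir_I'\lambda_I^2-\kappa_Ir_I\lambda_I\nu_I'+(U_I+\delta_{I0}M)\nu_I'-\lambda_Ir_I'\,DU_I\Big].
$$

Varying $\nu_I$ and $\lambda_I$, and requiring a regular centre, gives

$$
\lambda_I=\frac{U_I+\delta_{I0}M}{\kappa_Ir_I},\qquad \nu_I'=-r_I'\,D\lambda_I .\tag{7}
$$

The $r_0$ equation only imposes hydrostatic equilibrium. For $I\ge1$ the $r_I$ equation is

$$
\lambda_I'(DU_I-\kappa_I\lambda_I)-\kappa_I\lambda_I\nu_I'+\sum_J\big[U_{IJ}\nu_J'+(\lambda_I-\lambda_J)\,r_J'\,DU_{IJ}\big]=0 .
$$

By (7), the first two terms add up to $(D\lambda_I)(\kappa_Ir_I\lambda_I)'=(D\lambda_I)\sum_JU_{IJ}r_J'$. Hence

$$
\sum_Jr_J'\;D\big[U_{IJ}(\lambda_I-\lambda_J)\big]=0 .\tag{8}
$$

So far we have not used the form of $U$.

On a tree, $U_{IJ}$ vanishes for distinct vertices that are not linked. Suppose all $r_J'>0$. At a leaf, (8) has a single term, which must vanish. Removing leaves successively shows that (8) is equivalent to $D[U_{IJ}(\lambda_I-\lambda_J)]=0$ on each link.

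To write these equations explicitly, define for each link

$$
\begin{gathered}
P=x+\alpha x^2+\tfrac13\beta x^3,\qquad Q=x-\tfrac13\beta x^3,\\
B=P'=1+2\alpha x+\beta x^2,\qquad C=Q'=1-\beta x^2,\qquad A=B+C,\\
\bar P=v+(1+\alpha)v^2+\tfrac13\bar\beta v^3,\qquad \bar Q=v-\tfrac13\bar\beta v^3,
\end{gathered}
$$

where $z=1-x$, $v=x/z$ and $\bar\beta=1+2\alpha+\beta$. Primes on functions of $x$ denote $x$ derivatives.

Let $p_I=\lambda_I/r_I^2$ and $q_I=D\lambda_I/r_I$. Equations (3) and (7) give

$$
\begin{aligned}
\kappa_Ip_I&=\delta_{I0}s+(m^2\bar P)_{\rm in}-\sum_{\rm out}m_e^2P_e,\\
\kappa_Iq_I&=-\delta_{I0}s+(m^2\bar Q)_{\rm in}-\sum_{\rm out}m_e^2Q_e .
\end{aligned}\tag{9}
$$

Here "in" is the link entering $I$, absent for $I=0$, and "out" runs over the links leaving $I$. Since $U_{IJ}=m_e^2r_I^2B_e$ and $DU_{IJ}=m_e^2r_IA_e$, the **master equations** are

$$
A_e\,(p_I-z_e^2\,p_J)+B_e\,(q_I-z_e\,q_J)=0\qquad\text{for each }e=(I\to J).\tag{10}
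$$

For $N=1$, multiplying (10) by $z^2$ gives the seventh-order equation of [9]. At linear order, (10) says that $2p_I+q_I$ is the same at all vertices. Its unique solution is (6), so the solution of (10) through $x=0$ matches the Yukawa solution (5).

A **screening branch** is a $C^1$ solution for the ratios $r_I/r$, defined for all $0\le s<\infty$, such that:

1. all ratios equal $1$ at $s=0$;
2. they have finite positive limits as $s\to\infty$;
3. $r_I'>0$ for every source of the type described above, so that all metrics are nondegenerate.

On such a branch the physical metric satisfies

$$
\lambda_0=\frac Mr-r^2\sum_{\rm out}m_e^2P_e,\qquad r\nu_0'=\frac Mr+r^2\sum_{\rm out}m_e^2Q_e .\tag{11}
$$

The sums are bounded. Outside the source, GR therefore holds with relative error $O(r^3/r_V^3)$.

## III. Star graphs

In a star, every link joins vertex $0$ to a leaf, so $K_e=\kappa_e$ is the coefficient of that leaf. Put

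$$
T=P+Q=2x+\alpha x^2,\qquad \sigma=\sum_em_e^2T_e,\qquad p=p_0=s-\sum_em_e^2P_e .
$$

Then $q_0=-p-\sigma$, and (10) becomes

$$
C_e\,p=B_e\,\sigma+\frac{m_e^2}{\kappa_e}H_e,\tag{12}
$$

where

$$
H=Az^2\bar P+Bz\bar Q=3x+6\alpha x^2+\Big(2\alpha^2+\frac{1+2\alpha+4\beta}{3}\Big)x^3-\frac{\bar\beta^2x^5}{3(1-x)^2}.\tag{13}
$$

For $\beta>1$, substitution gives

$$
H(\beta^{-1/2})=\frac{2(\alpha+\sqrt\beta)\,\Delta}{3\beta^{3/2}(\sqrt\beta-1)^2},\qquad
\Delta=\alpha\,(3\beta-6\sqrt\beta+1)+6\beta^{3/2}-13\beta+6\sqrt\beta-1 .\tag{14}
$$

The quantity $\Delta$ is the $\kappa\to0$ limit of the combination in the bi-gravity conditions of [11,12].

**Theorem 1.** *Stars whose links have couplings $(\alpha,\beta)$ possess a screening branch for all $N$, $\kappa_e$ and $m_e$ if and only if*

$$
\alpha\ge0,\qquad\beta>1,\qquad\Delta\ge0 .\tag{15}
$$

*More generally, if each link separately satisfies (15), there is a unique screening branch. On it each $x_e$ increases strictly from $0$ to $\beta_e^{-1/2}$.*

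The region (15) contains all $\alpha\ge0$, $\beta\ge10/3$. The bi-gravity conditions admit negative $\alpha$. The proof shows that with three metrics every negative $\alpha$ fails for some Planck masses.

*Proof of sufficiency.* Write (12) as

$$
p=b_e\sigma+h_e,\qquad b=\frac BC,\qquad h_e=\frac{m_e^2}{\kappa_e}\frac{H_e}{C_e}.\tag{16}
$$

On $0<x<\beta^{-1/2}$ we have $b'=(2\alpha+4\beta x+2\alpha\beta x^2)/C^2>0$, and $b$ runs from $1$ to $\infty$. Appendix A proves that on this interval

$$
h>0,\qquad h'/h\ge T'/T>0 .\tag{17}
$$

For $0<\sigma<p$, Eq. (16) therefore has a unique root $x_e(p,\sigma)$ in the interval. This root decreases with $\sigma$ and tends to zero as $\sigma\to p$. The function $\sum_em_e^2T_e(x_e(p,\sigma))-\sigma$ is thus strictly decreasing in $\sigma$ and changes sign. Its zero defines a smooth solution for every $p>0$.

Let a dot denote $d/dp$, and set $\Gamma_e=b_e'\sigma+h_e'\ge h_e'>0$. Then

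$$
\Gamma_e\,\dot x_e=1-b_e\dot\sigma,\qquad \dot\sigma=\sum_em_e^2T_e'\,\dot x_e .\tag{18}
$$

Suppose that $p\dot\sigma>\sigma$. Then $p\Gamma_e\dot x_e<p-b_e\sigma=h_e$, and (17) gives $p\dot x_e<T_e/T_e'$. Summing with weights $m_e^2T_e'$ yields $p\dot\sigma<\sigma$, a contradiction. Hence $p\dot\sigma\le\sigma$, and (18) gives $p\Gamma_e\dot x_e\ge h_e>0$.

All the $x_e$ therefore increase with $p$, and so does $s=p+\sum m_e^2P_e$. As $p\to0$, the bound $\sigma<p$ gives $x_e\to0$, and the curve joins (6). As $p\to\infty$, Eq. (12) gives $C_e\to0$. For the leaf $J$ of link $e$,

$$
r_J'=1-x_e-rs'\,\frac{dx_e}{ds}>0 .
$$

Finally, the linear system (18) has a unique solution and $\dot s>0$. The Jacobian of (12) at fixed $s$ is thus invertible along the curve, which proves uniqueness.

*Proof of necessity.* First let $\alpha\ge0$ and take $N=1$. The equation is

$$
Cs=m^2\,(CP+BT+H/\kappa).
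$$

By (6), $x>0$ for small $s>0$. It cannot return to zero, since $x=0$ implies $s=0$. Its limit at $s=\infty$ is a root of $C$ smaller than $1$, so $\beta>1$ and the limit is $\beta^{-1/2}$.

If $\Delta<0$, choose $\kappa$ so small that the right side is negative at $\beta^{-1/2}$. Then $x$ cannot cross this value. It cannot approach it from below either, since $s$ would become negative.

Now let $\alpha<0$, with any $\beta$. Take $N=2$, $m_1=m_2=1$, $\kappa_1=1/\epsilon$ and $\kappa_2=1/(2\epsilon)$. With $g=H/C$, the equations are

$$
p=b(x_1)\sigma+\epsilon g(x_1)=b(x_2)\sigma+2\epsilon g(x_2).\tag{19}
$$

Choose $\delta>0$, independent of $\epsilon$, such that for $|x|\le\delta$ the function $T$ has the sign of $x$ and

$$
C>0,\quad 0<b<2,\quad b'\le\alpha,\quad 2\le g'\le4,\quad P-\tfrac12T\le\tfrac14\alpha x^2 .
$$

Follow the solution while $|x_1|,|x_2|\le\delta$. Initially $x_1>x_2$, by (6). This persists, because $x_1=x_2$ in (19) forces $x_1=x_2=s=0$.

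If $\sigma>8\epsilon/|\alpha|$, Eq. (19) gives

$$
-\epsilon g(x_2)\ge(|\alpha|\sigma-4\epsilon)(x_1-x_2)>4\epsilon(x_1-x_2).
$$

Then $x_2<0$ and $x_1-x_2<-x_2$. Both $x_e$ are negative, which contradicts $\sigma>0$. So $\sigma\le8\epsilon/|\alpha|$, and

$$
s=\big(b(x_1)+\tfrac12\big)\sigma+\epsilon g(x_1)+\sum_e\big(P_e-\tfrac12T_e\big)
\le\Big(\frac{20}{|\alpha|}+4\delta\Big)\epsilon-\frac{|\alpha|}4(x_1^2+x_2^2).
$$

For small $\epsilon$, a solution with $s\ge0$ cannot reach the boundary of the square. Inside the square $s=O(\epsilon)$, so the solution does not extend to all $s$. ∎

Outside the source, the branch of Theorem 1 behaves as follows.

| | $r\ll r_V$ | $r_V\ll r\ll1/\bar m_a$ |
|---|---|---|
| $x_e$ | $\beta_e^{-1/2}$ | $\dfrac{\kappa_e\,r_S}{3Km_e^2r^3}$ |
| $\lambda_0$ | $\dfrac{r_S}r-r^2\sum_em_e^2\,\dfrac{3\alpha_e+4\sqrt{\beta_e}}{3\beta_e}$ | $\dfrac{2K+1}{3K}\,\dfrac{r_S}{r}$ |
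| $r\nu_0'$ | $\dfrac{r_S}r+r^2\sum_e\dfrac{2m_e^2}{3\sqrt{\beta_e}}$ | $\dfrac{4K-1}{3K}\,\dfrac{r_S}{r}$ |

Along the whole branch, the fractional excess over the Newtonian force is positive and smaller than $\frac{2}{3s}\sum_em_e^2\beta_e^{-1/2}$.

## IV. General trees and long chains

### A. Existence on every tree

Call a link *primary* if it touches vertex $0$.

**Theorem 2.** *Fix any tree, all $m_e$ and $\alpha_e$, and the $\beta_e$ of the non-primary links. Fix the $\kappa_I$, with $\kappa_J\ge1/8$ for the neighbours of vertex $0$. On the primary links set $\beta_e=\hat\beta_e/\epsilon^2$, with $\hat\beta_e>0$. For all sufficiently small $\epsilon$ there is a screening branch, and it persists under small changes of all the couplings.*

The couplings $\beta_e$ do not enter (5), so this choice leaves the mass spectrum unchanged.

*Proof.* Put $x_e=\epsilon\,\xi_e\hat\beta_e^{-1/2}$ on the primary links. Rescale $s$, $p_I$, $q_I$ and the other $x_e$ by $\epsilon$. Divided by $\epsilon$, the equations are analytic at $\epsilon=0$. We first solve them there.

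At $\epsilon=0$ the non-primary equations are linear. They say that $2p_I+q_I$ is constant on the subtree beyond each primary link $e=(0\to J)$, and they determine the non-primary $x_e$ uniquely. Let $c_e=m_e^2\hat\beta_e^{-1/2}$. Summing (9) over the subtree, and also evaluating (9) at $J$, gives

$$
2p_J+q_J=\frac{c_e(3\xi_e+\xi_e^3/3)}{K_e},\qquad p_J-q_J=\frac{2c_e\xi_e^3}{3\kappa_J}.
$$

The primary equations become $E_e\equiv C_e(b_e\sigma+h_e-p)=0$, where now

$$
\begin{gathered}
C=1-\xi^2,\qquad b=\frac{1+\xi^2}{C},\qquad \sigma=2\sum c_e\xi_e,\qquad p=s-\sum c_e\big(\xi_e+\tfrac13\xi_e^3\big),\\
h_e=c_e\Big(\frac{g_+}{K_e}-\frac{g_-}{\kappa_J}\Big),\qquad g_+=\frac{\xi(3+\xi^2/3)(1+\xi^2/3)}{C},\qquad g_-=\frac{4\xi^5}{9C}.
\end{gathered}
$$

Consider any solution with all $0\le\xi_e<1$. For a variation $\delta\xi_e=w_e$ at fixed $s$,

$$
\sum c_ew_e\,\delta E_e=\sum c_eC_e(b_e'\sigma+h_e')w_e^2+\tfrac13(2X+Y)^2-\tfrac13(X-Y)^2,\tag{20}
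$$

where $X=\sum c_e(1+\xi_e^2)w_e$ and $Y=\sum c_e(1-\xi_e^2)w_e$.

We bound the two negative contributions. First, $b'=4\xi/C^2$ and $g_-'=b'\xi^3(5-3\xi^2)/9$. Using $\sigma\ge2c_e\xi_e$, $\xi^2(5-3\xi^2)\le25/12$ and $\kappa_J\ge1/8$, we find

$$
c_eg_-'/\kappa_J\le\tfrac{25}{27}\,b_e'\sigma .
$$

Second, the Cauchy–Schwarz inequality and $\xi^2C\le1/4$ give

$$
(X-Y)^2\le\sigma\sum2c_e\xi_e^3w_e^2\le\tfrac18\sum c_eC_eb_e'\sigma\,w_e^2 .
$$

Since $\frac{25}{27}+\frac1{24}<1$ and $g_+'>0$, the form (20) is positive definite. The Jacobian is therefore invertible.

By (6), the solution through the origin enters the cube $0<\xi_e<1$. It cannot leave at finite $s>0$:

- At $\xi_e=1$ we have $E_e>4c_e-\frac{32}9c_e>0$.
- At $\xi_e=0$ we have $p=\sigma$. Any link with $0<\xi<1$ would give $p-\sigma>c\,(4\xi^3-\frac{32}9\xi^5)/C>0$. So all the $\xi$ vanish, and $s=0$.

The solution thus exists for all $s$. Since $C_ep$ is bounded, $\xi_e\to1$ as $s\to\infty$.

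Now set $\tau=s/(1+s)$ and multiply the primary equations by $1-\tau$. At $\tau=1$ they read $\xi_e^2=1$, again with invertible Jacobian. We have obtained a nondegenerate solution on the compact interval $0\le\tau\le1$. By the implicit function theorem it persists, with its $\tau$ derivative, for small $\epsilon$ and for nearby couplings.

Finally, $r\partial_r=(rs'/s)\,\tau(1-\tau)\,\partial_\tau$. Hence $r_I/r$ and $r_I'$ are both $1+O(\epsilon)$. ∎

### B. The threshold for a long chain

The value of $\beta$ required in Theorem 2 depends on the tree. For a long chain it can be found exactly at leading order. Define

$$
\Theta(u)=\tanh^2u+\frac{u\tanh u}{\cosh^2u},\qquad \Theta'(u)=\frac{3\tanh u+u\,(1-3\tanh^2u)}{\cosh^2u}.\tag{21}
$$

The derivative is positive for $0<\tanh u\le1/\sqrt3$. Beyond that range, it vanishes only when $u=3\tanh u/(3\tanh^2u-1)$, and the right side is decreasing. So $\Theta$ has a single maximum, at $u_c\simeq1.72$, with value $\Theta_c\simeq1.074$.

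**Theorem 3.** *Consider the chain $0\to1\to\dots\to N$ with all $\kappa_I=1$ and $m_e=m$. Let links $2,\dots,N$ share arbitrary fixed couplings $(\alpha,\beta)$. On the first link, let $\alpha_1$ be fixed and $\beta_1/N^2\to\vartheta\in[0,\infty)$. Put*

$$
\vartheta_c=\Big(\frac{10}{9\,\Theta_c}\Big)^2\simeq1.07 .
$$

*For all sufficiently large $N$, a screening branch exists if $\vartheta>\vartheta_c$ and does not exist if $\vartheta<\vartheta_c$. In particular, no fixed bimetric potential screens on arbitrarily long uniform chains.*

The proof is in Appendix B. The areal radii $r_j$ contract along the chain, and the rest of the chain can sustain a contraction per link of at most $\Theta_c/N$ at its near end. The first link must reach its screened value before this bound is met.

At fixed couplings the solution turns back at $s\simeq3\Theta_cm^2/N$, or $r^3\sim Nr_S/m^2$. This is the Vainshtein radius of the lightest graviton, whose mass is of order $m/N$ and whose coupling is of order $1/N$. For this open chain, the scale discussed in [18] is where the static branch ends.

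## V. The determinant interaction

Take the potential of [7] with couplings of one sign, as in [17], and tune the cosmological terms so that a flat proportional vacuum exists. After constant rescalings of the vielbeins $e_I$, the interaction is

$$
-M_P^2m^2\Big[\det\Big(\sum_Ib_Ie_I\Big)-\sum_Ib_I\det e_I\Big],\qquad b_I>0,\qquad\sum_Ib_I=1 .
$$

Diagonal vielbeins satisfy its Lorentz constraints identically.

**Theorem 4.** *This theory has no screening branch, for any $N\ge1$, $b_I$ and $\kappa_I$.*

*Proof.* Put $\Sigma=\sum b_Ir_I$. Then $U=\frac{m^2}{12}(\Sigma^4-\sum b_Ir_I^4)$, and $U_{IJ}=m^2b_Ib_J\Sigma^2$ for $I\ne J$. Since $b_Jr_J'>0$, Eq. (8) says that $\Sigma^{-3}D(\Sigma^2\lambda_I)$ has the same value $h$ at every vertex.

With $y_I=r_I/\Sigma$, Eq. (7) turns this condition into

$$
h=\frac{m^2b_I}{3\kappa_I}\,\Phi(y_I)+\delta_{I0}\,s\,y_0(2y_0-1),\qquad\sum_Ib_Iy_I=1,\tag{22}
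$$

where $\Phi(y)=5/y-1/y^2-2y-2y^2$. We have $\Phi\le25/4$ and $\Phi(1)=0$, and $\Phi$ decreases for $y\ge1$.

At linear order $h=s/K$ and $y_0-1=(s-h)/(3m^2b_0)>0$. Suppose $y_0$ returned to $1$ at some $s>0$. Then $h=s>0$, so all the other $y_I$ would be smaller than $1$. This contradicts $\sum b_Iy_I=1$.

Therefore $1<y_0<1/b_0$ for all $s>0$. Using (22) at vertices $0$ and $1$, we obtain

$$
s<h-\frac{m^2b_0}{3}\Phi(y_0)\le m^2\Big[\frac{25\,b_1}{12\,\kappa_1}+\frac{b_0}{3}\,\big|\Phi(1/b_0)\big|\Big].
$$

The solution connected to flat infinity cannot be continued to larger $s$. ∎

## VI. Conclusions

The seventh-order equation of bi-gravity is the $N=1$ case of the system (10), which follows from the general identity (8). From this system we have shown that the Vainshtein mechanism works with any number of massive gravitons and on any tree, on an open set of couplings.

The additional metrics also impose new restrictions. The potentials that screen on all stars are exactly those in (15), which excludes every negative $\alpha$. A long uniform chain needs $\beta_1\gtrsim1.07N^2$. The determinant interaction with couplings of one sign does not screen at all.

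These statements concern static diagonal solutions in the weak-field approximation. We have not treated relativistic sources, nonzero cosmological constant or stability. Instabilities of screened static solutions have been reported already for two metrics [19]. The negative results leave open off-diagonal or time-dependent solutions, and determinant couplings of mixed sign.

## Appendix A: Proof of the inequalities (17)

It suffices to show that $H/(CT)$ is positive and non-decreasing. Put $\xi=\sqrt\beta\,x$ and $a=\alpha/\sqrt\beta\ge0$. From (13),

$$
\frac Hx=3+6a\xi+c\,\xi^2-\sum_{n\ge4}d_n\xi^n,\qquad c\ge2a^2,\quad d_n>0 .
$$

The series converges at $\xi=1$ because $\beta>1$.

Let $S_n$ be the partial sums of its coefficients. Then $S_0=3$, $S_1=3+6a$ and $S_2=S_3\ge2a^2$. The later $S_n$ decrease to $\sqrt\beta\,H(\beta^{-1/2})$, which is non-negative by (14) and (15). So all $S_n\ge0$.

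Dividing by $C=(1-\xi)(1+\xi)$ and by $T/x=2+a\xi$ gives

$$
\frac{H}{CT}=\frac{f(\xi)}{2+a\xi}+\sum_{n\ge4}\frac{S_n\xi^n}{(1+\xi)(2+a\xi)},\qquad f=3+\frac{6a\xi}{1+\xi}+S_2\xi^2 .
$$

This is positive, and each term of the sum is non-decreasing. For the first term, on $0\le\xi\le1$,

$$
(2+a\xi)f'-af=\Big[\frac{12a}{(1+\xi)^2}-3a\Big]+\Big[4S_2\xi-\frac{6a^2\xi^2}{(1+\xi)^2}\Big]+aS_2\xi^2\ge0,
$$

since both brackets are non-negative. ∎

## Appendix B: Proof of Theorem 3

Set $m=1$. Let $x_j$ belong to the link $j-1\to j$, and put $x_{N+1}=0$. We solve the equations starting from the free end of the chain.

**The recursion.** For $j\ge2$ write $(x,q)=(x_{j+1},q_j)$. Let $O_n$ denote an analytic function whose Taylor series contains only monomials $x^iq^l$ with $i+2l\ge n$.

We have $\bar P(x)=x+(2+\alpha)x^2+O(x^3)$ and $\bar Q(x)=x+x^2+O(x^3)$. Equation (9) at vertex $j$ therefore has the locally unique solution

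$$
x_j=x+q-x^2+O_3,\qquad p_j=q+x^2+O_3 .
$$

For $j\ge3$, the same function expresses $p_{j-1}$ through $(x_j,q_{j-1})$. Equation (10) for link $j$ has derivative $3$ with respect to $q_{j-1}$ at the origin. It gives

$$
3(q_{j-1}-q)+4x(q-x^2)+4x(q+x^2)+xq=O_4,
$$

that is, $q_{j-1}=q-3xq+O_4$.

In the variables $X=Nx$ and $Y=N^2q$, one step of the recursion is

$$
(X,Y)\mapsto(X,Y)+N^{-1}(Y-X^2,\,-3XY)+O(N^{-2}).
$$

The error and its derivatives are uniform on compact sets. This is an Euler scheme in the variable $t=1-j/N$, with initial data $(0,Y_0)$. It converges, together with its $Y_0$ derivative, to the solution of

$$
\dot X=Y-X^2,\qquad\dot Y=-3XY .
$$

The convergence is uniform for $0\le t\le1$ and $Y_0$ in a compact interval $[-\delta,Y_{\max}]$ with small $\delta$. All limits below are in $C^1$ with respect to $Y_0$.

**The limiting solution.** Put $X=\dot R/R$ and $Y=Y_0/R^3$. Then $\ddot R=Y_0/R^2$, with $R(0)=1$ and $\dot R(0)=0$. For $Y_0\ge0$ the solution is

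$$
R=\cosh^2w,\qquad F(w)\equiv w+\sinh w\cosh w=t\sqrt{2Y_0}.
$$

Let $u$ be the value of $w$ at $t=1$. Then

$$
Nx_2\to X(1)=\frac{F(u)\tanh u}{\cosh^2u}=\Theta(u),\qquad \frac{r_j}{r}\to\frac{\cosh^2w}{\cosh^2u}.
$$

As a function of $Y_0$, $X(1)$ is smooth, has slope $1$ at $Y_0=0$, and has positive slope for $u<u_c$. Differentiating $F(w)=tF(u)$ also gives

$$
\partial_u\ln\frac{\cosh^2w}{\cosh^2u}=\frac{2\cosh^2u}{F(u)}\big[\Theta(w)-\Theta(u)\big]\le0\qquad(u\le u_c).\tag{B1}
$$

**The first two links.** Put $x_1=\xi/N$. Equation (9) at vertex $1$ gives

$$
Np_1\to\xi+\tfrac13\vartheta\xi^3-\Theta,\qquad Nq_1\to\xi-\tfrac13\vartheta\xi^3-\Theta .
$$

Since $p_2$ and $q_2$ are $O(N^{-2})$, the equation of link $2$ tends to $2Np_1+Nq_1=0$, or

$$
\xi+\tfrac19\vartheta\xi^3=\Theta(u).\tag{B2}
$$

The left side has derivative at least $1$. For large $N$, link $2$ thus determines a locally unique $\xi(Y_0)$.

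The equation of link $1$ is linear in $s$ and reads

$$
(1-\beta_1x_1^2)\,Ns=G(\xi)+o(1),\qquad G=3\xi+\tfrac43\vartheta\xi^3-\tfrac79\vartheta^2\xi^5 .\tag{B3}
$$

Both $G$ and $G'$ are positive for $\xi>0$ and $\vartheta\xi^2\le1$. Hence $G/(1-\vartheta\xi^2)$ has positive derivative while $\vartheta\xi^2<1$.

We have constructed a curve of solutions parametrized by $Y_0$, passing through the vacuum at $Y_0=0$. Every step was locally unique, so any continuous solution starting from the vacuum follows this curve. Small negative $Y_0$ gives $s<0$.

**The case $\vartheta<\vartheta_c$.** By (B2), $\vartheta\xi^2<1$ for all $u$, and $\xi$ has a strict maximum at $u_c$. By (B3), for large $N$ the function $s$ is bounded on $0\le u\le u_c+\delta$. It is also smaller at $u_c+\delta$ than at $u_c$. A solution that is a continuous function of $s$ would have to traverse this segment with $s$ increasing, which is impossible.

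**The case $\vartheta>\vartheta_c$.** Now $\xi$ reaches $\vartheta^{-1/2}$ at some $u<u_c$, with $d\xi/dY_0>0$ throughout. For large $N$, Eq. (B3) shows that $s$ increases from $0$ to $\infty$, with $s/(ds/dY_0)$ bounded uniformly in $N$. The ratios $r_j/r$ stay bounded away from zero.

By (B1), $\partial(r_j/r)/\partial Y_0\le o(1)$ uniformly in $j$. Since $-3\le rs'/s\le0$,

$$
r_j'=\frac{r_j}r+\frac{rs'}{s}\,\frac{s}{ds/dY_0}\,\frac{\partial(r_j/r)}{\partial Y_0}\ge\frac{r_j}{r}-o(1)>0 .
$$

The curve is therefore a screening branch. ∎

## References

[1] M. Fierz and W. Pauli, Proc. R. Soc. A **173**, 211 (1939).

[2] H. van Dam and M. Veltman, Nucl. Phys. B **22**, 397 (1970); V. I. Zakharov, JETP Lett. **12**, 312 (1970).

[3] A. I. Vainshtein, Phys. Lett. B **39**, 393 (1972).

[4] C. de Rham, G. Gabadadze and A. J. Tolley, arXiv:1011.1232.

[5] S. F. Hassan and R. A. Rosen, arXiv:1109.3515.

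[6] K. Hinterbichler and R. A. Rosen, arXiv:1203.5783; K. Nomura and J. Soda, arXiv:1207.3637.

[7] S. F. Hassan and A. Schmidt-May, arXiv:1804.09723; J. Flinckman and S. F. Hassan, arXiv:2510.03014.

[8] F. Sbisà, G. Niz, K. Koyama and G. Tasinato, arXiv:1204.1193.

[9] E. Babichev and M. Crisostomi, arXiv:1307.3640.

[10] E. Babichev, C. Deffayet and R. Ziour, arXiv:1007.4506.

[11] J. Enander and E. Mörtsell, arXiv:1507.00912.

[12] M. Högås and E. Mörtsell, arXiv:2101.08794.

[13] M. S. Volkov, arXiv:1202.6682; K. Aoki, K. Maeda and M. Tanabe, arXiv:1602.02227.

[14] O. Baldacchino and A. Schmidt-May, arXiv:1604.04354; J. Flinckman and S. F. Hassan, arXiv:2410.09439.

[15] J. Noller and J. H. C. Scargill, arXiv:1503.02700; J. H. C. Scargill and J. Noller, arXiv:1511.02877.

[16] K. Wood, P. M. Saffin and A. Avgoustidis, arXiv:2402.17835.

[17] J. Flinckman, arXiv:2607.24347.

[18] C. de Rham, A. Matas and A. J. Tolley, arXiv:1308.4136.

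[19] K. Aoki and S. Mizuno, arXiv:1607.00173.
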